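# Optimal purity criteria for $k$-inseparability and genuine multipartite entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive conditions for $k$-separability that involve only global and reduced purities and hold for mixtures over different partitions. Our main result is that the purity of a biseparable three-qubit state never exceeds its largest one-qubit purity. This proves and strengthens a conjecture of Imai, Wyderka, Ketterer and Gühne. For $n$ particles of arbitrary dimension and every $k>n/2$, we find the optimal dimension-independent bound on the global purity in terms of a ranked one-particle purity. For every $k$, we give a bound that is optimal when the number of particles is unrestricted. For a fixed partition, we determine all dimension-independent linear purity conditions and show that they imply the recent criterion based on the total $\mathrm{SU}(N)$ uncertainty. For noisy three-qudit GHZ states, the visibility needed to certify genuine multipartite entanglement tends to zero with growing dimension, whereas for the correlation-tensor norm it tends to one.

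## I. Introduction

A composite quantum system can be purer than its parts only if it is entangled. Let $\rho$ be a state of $n$ finite-dimensional particles, with reduced states $\rho_S$, and write $P=\mathrm{Tr}\rho^2$ and $P_S=\mathrm{Tr}\rho_S^2$. Separability between $S$ and its complement implies the entropic inequality [1,2]

$$P\le P_S. \tag{1}$$

Such conditions are attractive because purities can be measured without tomography or knowledge of the state [3,4].

Tartaglione, Zanfardino and Illuminati [5] recently obtained a multipartite purity criterion from an uncertainty equality. Fix a partition into $k$ blocks of dimensions $d_1,\dots,d_k$. Let $t$ be the tensor of expectation values of products of $\mathrm{SU}(d_l)$ generators, normalized by $\mathrm{Tr}\,\sigma_i\sigma_j=d_l\delta_{ij}$. The variances of these products add up to $\prod_l(d_l^2-1)-\|t\|^2$, and

$$\|t\|^2=\sum_{T\subseteq\{1,\dots,k\}}(-1)^{k-|T|}d_TP_T, \tag{2}$$

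with $d_T=\prod_{l\in T}d_l$ and $P_\emptyset=1$. The criterion states that separability with respect to this partition implies

$$\|t\|^2\le\prod_{l=1}^k(d_l-1). \tag{3}$$

Both (1) and (3) concern a partition chosen in advance. We use the wider, standard notion: $\rho$ is *$k$-separable* if it is a mixture of pure states, each of which is a product over some partition into $k$ blocks. The partition may change from term to term. A state that is not biseparable ($k=2$) is genuinely multipartite entangled (GME). Excluding every partition separately does not exclude such mixtures.

Bounds on correlation-tensor norms extend to mixtures by convexity [6–8]. So does a recent variant that uses selected local measurement planes [9]. For nearly pure states one can also use the one-particle spectra [10]. Inequality (1), however, is not a convex condition.

This obstacle arises already for three qubits. Let the sector length $A_j$ be the sum of the squared expectation values of all Pauli operators of weight $j$. Imai, Wyderka, Ketterer and Gühne [11] proved

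$$A_2+A_3\le3(1+A_1) \tag{4}$$

for states separable across one fixed cut. They conjectured, on numerical evidence, that it holds for all biseparable states. To our knowledge the conjecture has remained open.

Here we prove three criteria for arbitrary mixtures of partitions.

**Any $k\ge2$.** Let $M_k=\max_\pi\min_S P_S$, where $\pi$ runs over the partitions into $k$ blocks and $S$ over the nonempty proper unions of blocks of $\pi$. Every $k$-separable state obeys

$$P\le\sqrt{M_k}. \tag{5}$$

For each $k$, this is the smallest continuous function of $M_k$ that bounds $P$ for all $n$ and all dimensions.

**Any $k>n/2$.** Let $m=2(n-k)+1$, let $Q$ be the $m$-th smallest one-particle purity, and put $j=\lfloor Q^{-1/2}\rfloor$. Every $k$-separable state obeys

$$P\le\Phi_m(Q)\equiv\begin{cases}mQ, & Q\le1/m^2,\\ jQ+\big(1-j\sqrt Q\big)^2, & Q>1/m^2.\end{cases} \tag{6}$$

For each such $n$ and $k$, this is the smallest continuous function of $Q$ that bounds $P$ in all dimensions. The case $n=3$, $k=2$ is a GME criterion for every tripartite system.

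**Three qubits.** Every biseparable state obeys

$$P\le\max\{P_1,P_2,P_3\}. \tag{7}$$

Thus a state that violates (1) for each of its three qubits is GME. Inequality (7) implies the conjecture (4) and is strictly stronger.

Section II treats a fixed partition, and Section III proves (5)–(7). Section IV bounds the measurement cost, Section V gives examples, and Section VI discusses what remains open. The optimality proofs are in the Appendices.

## II. Purities and total uncertainty for a fixed partition

We first identify the full family of linear conditions behind (3). In this section $T$ and $U$ are sets of blocks. Define

$$\mu_T=\sum_{U\supseteq T}(-1)^{|U\setminus T|}P_U.$$

Möbius inversion gives $P_T=\sum_{U\supseteq T}\mu_U$, and in particular $\sum_U\mu_U=1$.

Suppose $\rho$ is a mixture of pure products over the blocks, with weights $p_a$. Let $o^l_{ab}\in[0,1]$ be the squared overlap of the $l$-th factors of terms $a$ and $b$. Then $P_T=\sum_{a,b}p_ap_b\prod_{l\in T}o^l_{ab}$, so

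$$\mu_T=\sum_{a,b}p_ap_b\prod_{l\in T}o^l_{ab}\prod_{l\notin T}(1-o^l_{ab})\ge0. \tag{8}$$

Alternating sums of this kind are familiar from multipartite reduction maps [12]. The point here is that the list (8) is complete. Take a product state that is pure on the blocks in $T$ and maximally mixed, in dimension $D$, on all others. It has $\mu_T\to1$ as $D\to\infty$. Hence the closed convex hull of the separable purity vectors, over all dimensions, is exactly the simplex (8). The corresponding polytope for all tripartite states was found recently in Ref. [13].

Substituting $P_T=\sum_{U\supseteq T}\mu_U$ in (2) gives

$$\|t\|^2=\sum_U\mu_U\,(-1)^{k-|U|}\prod_{l\in U}(d_l-1).$$

If $\mu$ is a probability vector, this is at most $\prod_l(d_l-1)$. So (8) implies (3) in every dimension. The converse fails: a Bell pair together with a maximally mixed third qubit has $t=0$ but $\mu_{\{1,3\}}=-1/4$.

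## III. Conditions for $k$-separability with arbitrary partitions

From now on $\rho=\sum_ap_a|\psi_a\rangle\langle\psi_a|$ is a finite mixture of $k$-product vectors. We write $\psi_{a,S}$ for the reduced state of $|\psi_a\rangle$ on $S$, and $\|\cdot\|_\infty$ for the operator norm.

### A. Any number of blocks

We start with the averaging step of Ref. [14]. Since $P=\sum_ap_a\langle\psi_a|\rho|\psi_a\rangle$, some term has $\langle\psi_a|\rho|\psi_a\rangle\ge P$.

Let $S$ be any nonempty proper union of blocks of the partition of this term, so that $|\psi_a\rangle=|u\rangle_S|v\rangle$. From $|\psi_a\rangle\langle\psi_a|\le|u\rangle\langle u|\otimes\mathbb 1$ we get

$$P\le\langle u|\rho_S|u\rangle\le\|\rho_S\|_\infty\le\sqrt{P_S}. \tag{9}$$

This proves (5). In terms of the Rényi entropy $S_2=-\log P$, inequality (1) reads $S_2(\rho_S)\le S_2(\rho)$. For mixtures of partitions, some partition must still satisfy $S_2(\rho_S)\le2S_2(\rho)$ for all its unions of blocks. Appendix A shows that the factor 2 cannot be lowered at any positive value of the entropy.

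### B. More than $n/2$ blocks

#### 1. Overlaps between different partitions

Suppose a partition into $k$ blocks has $s$ blocks of size at least two, containing $N$ particles in total. Then $N-s=n-k$ and $N\ge2s$, so $N\le2(n-k)=m-1$.

Let $I$ be a set of $m$ particles with the smallest purities, so that $Q=\max_{l\in I}P_l$. By this count, each $|\psi_a\rangle$ has an unentangled particle in $I$. Choose one, call it the *type* $X_a$ of the term, and write

$$|\psi_a\rangle=|u_a\rangle_{X_a}|v_a\rangle,\qquad x_{ab}=\langle u_a|\psi_{b,X_a}|u_a\rangle=\mathrm{Tr}[\psi_{a,X_a}\psi_{b,X_a}].$$

For all $a,b$ we have $|\langle\psi_a|\psi_b\rangle|^2\le x_{ab}\le\sum_{l\in I}\mathrm{Tr}[\psi_{a,l}\psi_{b,l}]$. Averaging with weights $p_ap_b$ gives

$$P\le\sum_{l\in I}P_l\le mQ. \tag{10}$$

Terms of different types obey a stronger bound. If $X_a\ne X_b$, the partial inner products $|\alpha\rangle=\langle u_b|v_a\rangle$ and $|\beta\rangle=\langle u_a|v_b\rangle$ are vectors of the other $n-2$ particles. They satisfy $\|\alpha\|^2=x_{ba}$, $\|\beta\|^2=x_{ab}$ and $\langle\psi_a|\psi_b\rangle=\langle\alpha|\beta\rangle$. Therefore

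$$|\langle\psi_a|\psi_b\rangle|^2\le x_{ab}\,x_{ba}\qquad(X_a\ne X_b). \tag{11}$$

#### 2. The largest eigenvalue

We now show that

$$\|\rho\|_\infty\le\sqrt Q. \tag{12}$$

For $X\in I$, split the reduced state as $\rho_X=\sigma_X+\tau_X$, where

$$\sigma_X=\sum_{a:\,X_a=X}p_a|u_a\rangle\langle u_a|,\qquad\tau_X=\sum_{b:\,X_b\ne X}p_b\,\psi_{b,X}.$$

The Gram matrix $\Gamma_{ab}=\sqrt{p_ap_b}\,\langle\psi_a|\psi_b\rangle$ has the same nonzero eigenvalues as $\rho$. Let $G_X$ be its diagonal block on the terms of type $X$. Let $H_X$ be the diagonal matrix on the same terms with entries

$$h_a=\sum_{b:\,X_b\ne X}p_bx_{ab}=\langle u_a|\tau_X|u_a\rangle.$$

For any complex vector $z$ and $X_a\neq X_b$, Eq. (11) and the arithmetic–geometric mean inequality give

$$|\bar z_a\Gamma_{ab}z_b|\le\tfrac12\big(|z_a|^2p_bx_{ab}+|z_b|^2p_ax_{ba}\big).$$

Summed over ordered pairs of different types, the right-hand side equals $\sum_ah_a|z_a|^2$. Hence

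$$\Gamma\le\bigoplus_{X}(G_X+H_X). \tag{13}$$

Next, any positive semidefinite matrices $G,H$ satisfy

$$\|G+H\|_\infty^2\le\|G\|_\infty^2+2\,\mathrm{Tr}[GH]+\|H\|_\infty^2. \tag{14}$$

This follows from a block-matrix argument as in Ref. [15]. Put $V=(G^{1/2}\;\;H^{1/2})$, so that $\|G+H\|_\infty=\|VV^\dagger\|_\infty=\|V^\dagger V\|_\infty$. The blocks of $V^\dagger V$ are $G$, $G^{1/2}H^{1/2}$, $H^{1/2}G^{1/2}$ and $H$. The squared norm of a block matrix is at most the sum of the squared norms of its blocks, and $\|G^{1/2}H^{1/2}\|_\infty^2\le\mathrm{Tr}[GH]$.

We apply (14) to $G_X$ and $H_X$. Terms of equal type have $|\langle\psi_a|\psi_b\rangle|\le|\langle u_a|u_b\rangle|$, so

$$\|G_X\|_\infty^2\le\mathrm{Tr}\,G_X^2\le\mathrm{Tr}\,\sigma_X^2.$$

The definition of $h_a$ gives

$$\mathrm{Tr}[G_XH_X]=\mathrm{Tr}[\sigma_X\tau_X],\qquad\|H_X\|_\infty^2\le\mathrm{Tr}\,\tau_X^2.$$

Thus $\|G_X+H_X\|_\infty^2\le\mathrm{Tr}(\sigma_X+\tau_X)^2=P_X\le Q$. Together with (13), this proves (12).

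#### 3. The purity bound

By (12), the spectrum of $\rho$ is majorized by the probability vector with $j$ entries $\sqrt Q$ and one entry $1-j\sqrt Q$. The sum of squares is Schur-convex, so $P\le jQ+(1-j\sqrt Q)^2$. Combined with (10), this proves (6). Appendix B proves optimality.

For three parties $Q=\max_lP_l$, and (6) reads

$$P\le\begin{cases}3Q,&Q\le1/9,\\2Q+(1-2\sqrt Q)^2,&1/9\le Q\le1/4,\\Q+(1-\sqrt Q)^2,&Q\ge1/4.\end{cases}$$

### C. Three qubits

#### 1. Derivation of the criterion

We keep the notation above, with $I=\{1,2,3\}$. Each $|v_a\rangle$ is now a two-qubit vector, and its two reduced states have equal determinants. Put

$$\gamma_a=\sqrt{\det\psi_{a,l}}\quad(l\ne X_a),\qquad\epsilon^l_{ab}=\mathrm{Tr}[\psi_{a,l}\psi_{b,l}]-|\langle\psi_a|\psi_b\rangle|^2.$$

Then

$$P_l-P=\sum_{a,b}p_ap_b\,\epsilon^l_{ab}. \tag{15}$$

We will see that only pairs of equal type can contribute negatively. With suitable weights on the three qubits, the other pairs compensate for them.

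*Equal types.* Let $X_a=X_b=X$ and $l\ne X$. Then

$$\epsilon^X_{ab}\ge0,\qquad\epsilon^l_{ab}\ge-2\gamma_a\gamma_b. \tag{16}$$

The first inequality is $|\langle\psi_a|\psi_b\rangle|^2\le x_{ab}$. The second is the inequality underlying the concurrence bound of Ref. [16]. To obtain it, recall that the squared overlap of two vectors is at most the fidelity of their reduced states. For qubit states $\omega,\omega'$, this fidelity equals $\mathrm{Tr}[\omega\omega']+2\sqrt{\det\omega\det\omega'}$ [17].

*Different types.* Let $X_a=X$ and $X_b=Y\ne X$, and let $Z$ be the third qubit. By (11),

$$\epsilon^X_{ab}\ge x_{ab}(1-x_{ba})\ge0,\qquad\epsilon^Y_{ab}\ge x_{ba}(1-x_{ab})\ge0.$$

The numbers $x_{ab}$ and $1-x_{ab}$ are the diagonal entries of $\psi_{b,X}$ in a basis containing $|u_a\rangle$. Their product is therefore at least $\det\psi_{b,X}=\gamma_b^2$. Likewise $x_{ba}(1-x_{ba})\ge\gamma_a^2$. Multiplying,

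$$\epsilon^X_{ab}\,\epsilon^Y_{ab}\ge\gamma_a^2\gamma_b^2. \tag{17}$$

The vectors $|\alpha\rangle$ and $|\beta\rangle$ used for (11) now belong to qubit $Z$ alone. They satisfy $\psi_{a,Z}\ge|\alpha\rangle\langle\alpha|$ and $\psi_{b,Z}\ge|\beta\rangle\langle\beta|$. Hence $\mathrm{Tr}[\psi_{a,Z}\psi_{b,Z}]\ge|\langle\alpha|\beta\rangle|^2$, that is,

$$\epsilon^Z_{ab}\ge0. \tag{18}$$

*Choice of weights.* Define $c_X=\sum_{a:\,X_a=X}p_a\gamma_a$. Equations (16)–(18) and the arithmetic–geometric mean inequality give

$$\sum_{l=1}^3c_l^2\,\epsilon^l_{ab}\ge\begin{cases}-2\gamma_a\gamma_b\sum_{Y\ne X}c_Y^2,&X_a=X_b=X,\\ \phantom{-}2\gamma_a\gamma_b\,c_Xc_Y,&X_a=X\ne Y=X_b.\end{cases}$$

Multiply by $p_ap_b$, sum over $a,b$, and use (15):

$$\sum_{l=1}^3c_l^2\,(P_l-P)\ \ge\ -2\sum_X\sum_{Y\ne X}c_X^2c_Y^2+2\sum_X\sum_{Y\ne X}c_X^2c_Y^2=0.$$

If some $c_l$ is nonzero, it follows that $P_l\ge P$ for at least one $l$. Otherwise every $\gamma_a$ with $p_a>0$ vanishes, and all terms of (15) are nonnegative. This proves (7). $\square$

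#### 2. Relation to sector lengths

Let $r_l$ be the length of the Bloch vector of qubit $l$, and $r=\max_lr_l$. We have $2P_l=1+r_l^2$, $A_1=\sum_lr_l^2$ and $8P=1+A_1+A_2+A_3$. Thus (7) is equivalent to

$$A_1+A_2+A_3\le3+4r^2. \tag{19}$$

Since $r^2\le A_1$, the conjecture (4) follows. The bound (19) is strictly lower whenever at least two Bloch vectors are nonzero.

Every three-qubit state obeys $A_1-A_2+A_3\le1$ [18]. Adding this to (19) gives

$$A_3\le2+2r^2-A_1\le2+r^2\le3.$$

So (7) also implies $\|t\|^2=A_3\le3$. In the present normalization, this is the three-qubit GME criterion of Ref. [6] that Ref. [5] expresses through purities.

#### 3. Exactness and range of validity

Order the qubits so that $r_1\ge r_2\ge r_3$. Their spectra are compatible with a pure three-qubit state precisely when [19]

$$r_1+r_2-r_3\le1. \tag{20}$$

Appendix C shows that every state obeying (7) and (20) shares the four numbers $P,P_1,P_2,P_3$ with a biseparable state. On this region, no criterion based on these numbers can detect more than (7).

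Inequality (7) fails once one party is a qutrit. Mix the vectors $(|00\rangle+|11\rangle)|0\rangle/\sqrt2$ and $|0\rangle(|01\rangle+|12\rangle)/\sqrt2$ with weights $3/4$ and $1/4$. The result is biseparable, but

$$(P_1,P_2,P_3,P)=\tfrac1{32}(17,16,19,20).$$

The analogue for biseparable four-qubit states fails too. With $|\phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$, the equal mixture of $|\phi^+\rangle_{12}|\phi^+\rangle_{34}$ and $|\phi^+\rangle_{13}|\phi^+\rangle_{24}$ has $P=5/8$. All its nontrivial reduced purities are at most $1/2$.

## IV. Measurement cost of the criteria

Criterion (3) uses $2^k-1$ purities to test one partition. Criteria (6) and (7) use $n+1\le2k$ purities to test all partitions and their mixtures.

The number of runs follows from the standard two-copy scheme [3,20]. Measure the swap between the two copies of each particle, with outcomes $f_l=\pm1$. The product $\prod_{l\in S}f_l$ has mean $P_S$. By Hoeffding's inequality and a union bound,

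$$\big\lceil2\varepsilon^{-2}\ln(2L/\delta)\big\rceil$$

runs estimate $L$ purities to within $\varepsilon$, with probability at least $1-\delta$, in any dimension.

At fixed accuracy and confidence, (6) therefore needs $O(\log n)$ runs and (5) needs $O(n)$. For instance, an estimate of $P^2-M_k$ above $3\varepsilon$ certifies $k$-inseparability at this confidence. Evaluating $M_k$ directly still takes exponential classical time.

## V. Examples

We consider pure states with white noise,

$$\rho=p\,|\Psi\rangle\langle\Psi|+(1-p)\,\mathbb 1/d^n.$$

Their purities are $P_S=p^2P_S(\Psi)+(1-p^2)/d^{|S|}$. Each sector length $A_j$ with $j\ge1$ scales as $p^2$.

### A. Three-qubit states

Pure three-qubit states have $A_2=3$ and $A_1+A_3=4$ [18]. This gives the following thresholds on $p$, with $A_1$ and $r$ evaluated on $|\Psi\rangle$.

| State | $A_3\le3$ [5,6] | Eq. (4), conjectured in [11] | Eq. (7) |
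|---|---|---|---|
| General | $\sqrt{3/(4-A_1)}$ | $\sqrt{3/(7-4A_1)}$ | $\sqrt{3/(7-4r^2)}$ |
| GHZ | $\sqrt{3/4}\approx0.866$ | $\sqrt{3/7}\approx0.655$ | $\sqrt{3/7}\approx0.655$ |
| W | $\sqrt{9/11}\approx0.905$ | $\sqrt{9/17}\approx0.728$ | $\sqrt{27/59}\approx0.676$ |
| $(2\lvert000\rangle+\lvert111\rangle)/\sqrt5$ | not detected | not detected | $\sqrt{75/139}\approx0.735$ |

The first two criteria detect nothing when $A_1\ge1$, even without noise. Criterion (7) detects every pure GME state, and tolerates some noise on each. These noisy states all satisfy (20), so the last column is the best obtainable from $P,P_1,P_2,P_3$.

### B. Three qudits

The state $|\Psi\rangle=d^{-1/2}\sum_i|iii\rangle$ has $\|t\|^2=(d-1)^2(d+2)$ by (2). A pure qudit together with a maximally entangled pair has $\|t\|^2=(d-1)^2(d+1)$. An upper bound on $\|t\|^2$ can thus certify GME only if

$$p^2>\frac{d+1}{d+2}.$$

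On the other hand, the measured values $P_l=1/d$ imply $\|\rho_l\|_\infty=1/d$. Equation (9) then certifies GME as soon as $P>1/d$, that is, for

$$p^2>\frac{d+1}{d^2+d+1}.$$

The first threshold tends to one as $d$ grows, and the second tends to zero.

### C. Many particles

Let $q$ be the largest purity of a nontrivial reduced state of $|\Psi\rangle$. Choosing the larger side of each cut gives $M_2\le p^2q+d^{-n/2}$. Since $P\ge p^2$, criterion (5) certifies GME whenever

$$p^2>q+d^{-n/4}.$$

Every connected qubit graph state has $q=1/2$, so every fixed $p>1/\sqrt2$ is detected for large $n$.

For comparison, all $n$-qubit states have $\|t\|^2\le2^{n-1}+1$ [21]. A Bell pair together with a GHZ state of the other qubits already has $\|t\|^2\ge3\cdot2^{n-3}$ [8]. Upper bounds on $\|t\|^2$ therefore need $p\ge\sqrt3/2$ asymptotically, whatever $|\Psi\rangle$ is. The criterion of Ref. [9] reaches $1/\sqrt2$ for GHZ states when suitable measurement planes are known. Criterion (5) needs no such knowledge.

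## VI. Discussion and outlook

We have determined how the comparison between global and local purities changes when the partition may vary within a mixture. In general, the Rényi-entropy inequality loses a factor of two. For $k>n/2$, the exact dimension-independent bound is $\Phi_m$. For three qubits, the original inequality still holds for at least one qubit, which settles the conjecture of Ref. [11].

Each optimality statement refers to the variables in the corresponding criterion. We have not characterized biseparability in terms of all seven three-qubit purities, and witnesses tailored to a known state can tolerate more noise. Two further questions remain open. One is the optimal form of (6) at a fixed local dimension $d\ge3$. The other is whether $P\le Q$ holds for all $k$-separable states of $n$ qubits with $k>n/2$. Our proof uses $n=3$ both in (18) and in the definition of $\gamma_a$.

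## Appendix A: Optimality of Eq. (5)

Fix $k\ge2$ and $q\in(0,1)$. We construct $k$-separable states with $(M_k,P)\to(q,\sqrt q)$.

Place $N\ge8$ particles on the vertices of a complete graph, and set $\kappa=q^{1/(4N)}$. The two ends of each edge share the state

$$|\phi\rangle=\sqrt\kappa\,|00\rangle+\sqrt{\frac{1-\kappa}{D}}\,\sum_{i=1}^D|ii\rangle.$$

Let $|\psi_a\rangle$ be obtained by replacing $|\phi\rangle$ with $|00\rangle$ on every edge at vertex $a$. Particle $a$ is then unentangled, so $\rho=N^{-1}\sum_a|\psi_a\rangle\langle\psi_a|$ is biseparable. Two distinct terms differ on $2(N-2)$ edges. Hence

$$P=\frac1N+\Big(1-\frac1N\Big)\kappa^{2(N-2)}\longrightarrow\sqrt q\qquad(N\to\infty).$$

Let $S$ omit $s$ vertices, with $1\le s\le N/2$, and let $a\ne b$. The trace $\mathrm{Tr}[\psi_{a,S}\psi_{b,S}]$ factorizes over the edges:

- An edge that meets $S$ and contains exactly one of $a,b$ contributes $\kappa$. Let there be $E_1$ of these.
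- An edge that crosses the cut and contains neither $a$ nor $b$ contributes $\kappa^2+(1-\kappa)^2/D$. Let there be $E_2$ of these.
- Every other edge contributes 1.

The trace thus tends to $\kappa^{E_1+2E_2}$ as $D\to\infty$.

If $s\ge4$, then $E_2\ge(s-2)(N-s-2)\ge2(N-6)$. If $s\le3$ and $a,b\in S$, then $E_1=2(N-2)$ and $E_2\ge N-5$. In both cases $E_1+2E_2\ge4N-24$.

The remaining pairs $(a,b)$, including those with $a=b$, form a fraction at most $7/N$ of all pairs. Each has trace at most 1. Uniformly in $S$, therefore,

$$\lim_{D\to\infty}P_S\le\kappa^{4N-24}+\frac7N\longrightarrow q.$$

Now append $k-2$ particles in a pure product state. The result is $k$-separable and has the same global purity. Every partition into $k$ blocks splits the $N$ original particles, so some union of its blocks contains at least half of them, but not all.

Taking $D\to\infty$ and then $N\to\infty$, we obtain $\limsup M_k\le q$. Since $M_k\ge P^2$ by (5), in fact $M_k\to q$. $\square$

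## Appendix B: Optimality of Eq. (6)

Keep $n-m$ particles in a pure product state. Give each of the other $m$ particles the space $\bigoplus_{i=0}^m\mathbb C^D$.

For $i=1,\dots,m$, let $\omega_i$ be a pure state supported on the $i$-th summands. In it, particle $i$ is unentangled and the other $m-1$ particles form maximally entangled pairs. Counting the $n-m$ fixed particles, it has $n-(m-1)/2=k$ factors. Let $\omega_0$ be the product of the maximally mixed states on the zeroth summands.

Every mixture $\sum_{i=0}^mw_i\omega_i$ is then $k$-separable. The local supports of its terms are orthogonal, so

$$P=\sum_{i=1}^mw_i^2+O(1/D),\qquad P_l=w_l^2+O(1/D)\quad(1\le l\le m).$$

Fix $q\in(0,1]$. If $q\le1/m^2$, take $w_1=\dots=w_m=\sqrt q$ and give the remaining weight to $\omega_0$. Otherwise $j=\lfloor q^{-1/2}\rfloor<m$, and we take $w_1=\dots=w_j=\sqrt q$ and $w_{j+1}=1-j\sqrt q$. In both cases $(Q,P)\to(q,\Phi_m(q))$ as $D\to\infty$. $\square$

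## Appendix C: Exactness of Eq. (7)

Let $\rho$ be any three-qubit state obeying (7) and (20), with $r_1\ge r_2\ge r_3$. Rotate its Bloch vectors onto the positive $z$ axis. The numbers

$$s_0=\frac{r_2+r_3}{1+r_1},\qquad s_1=\frac{r_2-r_3}{1-r_1}$$

lie in $[0,1]$. If $r_1=1$, then (20) forces $r_2=r_3$, and we set $s_1=0$. Define

$$|\chi_0\rangle=|0\rangle\Big(\sqrt{\tfrac{1+s_0}2}\,|00\rangle+\sqrt{\tfrac{1-s_0}2}\,|11\rangle\Big),\qquad|\chi_1\rangle=|1\rangle\Big(\sqrt{\tfrac{1+s_1}2}\,|01\rangle+\sqrt{\tfrac{1-s_1}2}\,|10\rangle\Big).$$

The biseparable state

$$\rho_+=\tfrac{1+r_1}2|\chi_0\rangle\langle\chi_0|+\tfrac{1-r_1}2|\chi_1\rangle\langle\chi_1|$$

has the same one-qubit reduced states as $\rho$, and its purity is $P_1\ge P$.

Let $\rho_-$ be the diagonal part of $\rho$ in the computational basis. It is fully separable, has the same one-qubit reduced states, and has purity at most $P$. By continuity, some mixture of $\rho_-$ and $\rho_+$ has purity exactly $P$. This mixture is biseparable and reproduces $P,P_1,P_2,P_3$. $\square$
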